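# Last Call: Optimal Information in Large Waiting-Line Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

A distributor hands out a scarce good first come, first served. She knows her stock, watches the queue, and may send any public or private messages as the opening time approaches. We find the policy that maximizes surplus in a large market. She keeps the stock secret and then publishes it once, earlier when it is smaller, at a time given by a differential equation. The announcement sets off a rush, which acts as a lottery. This policy is asymptotically optimal among all policies and all equilibria for every nondecreasing value density and every distribution of supply. It is also optimal for every strictly log-concave value density under shape conditions on supply. With uniform values and uniform supply it halves waiting and raises surplus by a quarter. The proof rests on an inequality that holds in every equilibrium of every finite queue. (*JEL* D44, D61, D82, D83)

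## 1. Introduction

When a free good goes to those who arrive first, people compete by waiting, and the time they spend benefits nobody. If the value distribution has an increasing hazard rate, a lottery would do better. But a distributor may be bound to serve in order of arrival, and then her only instrument is what she tells people and when.

Hirsch and Tang (2025) show that this instrument matters. Sudden bad news about the queue makes agents rush to join, and under an increasing hazard rate the resulting misallocation raises surplus. They leave open which policy is best, and they list uncertain supply and private messages as further open directions. This paper solves the design problem for large queues, allowing for both.

As a running example, consider a walk-in clinic whose number of appointments varies from day to day. Patients' values, measured in time, are uniform on $[0,1]$. The share $Z$ of patients who must be turned away is also uniform on $[0,1]$, and only the clinic knows it. Whether the clinic posts $Z$ in advance or never posts it, surplus per patient in a large market is $1/6$.

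Suppose instead that it sounds an alarm at time $Z/2$ before opening. There is an equilibrium in which patients stay home until the alarm, and then everyone who finds the wait worthwhile comes at once. Waiting falls by half and surplus rises to $5/24$. The clinic might hope to do better with staggered invitations, false alarms, or messages that react to who has arrived. We show that it cannot.

Theorem 1 is the general result. One public announcement, whose time depends only on the stock, is asymptotically optimal among all policies. If the value density is nondecreasing, almost nobody queues before the announcement. For strictly log-concave densities, such as truncated normal or hump-shaped beta densities, the optimal policy may let the keenest agents line up first. A boundary value problem in two variables determines who they are. In both cases the policy has an exact perfect Bayesian equilibrium at every finite population size.

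The intuition is as follows. The distributor wants a late rush, but an agent who can predict the rush will arrive just ahead of it. Her secret stock makes the rush unpredictable. An agent who comes early may find that supply was ample and that he could have stayed home much longer. The optimal alarm is delayed until this risk only just deters the keenest agent still at home.

The difficulty is to exclude every other policy without knowing its equilibria. Lemma 1 shows that in any equilibrium each agent has a random critical value, above which he wins. Given that the queue is still open at time $t$, the mean of this critical value is at most $t$. Together with market clearing, this inequality gives a linear program that bounds all policies. We solve the program and implement its solution.

Theorem 2 describes what information can achieve without the shape conditions of Theorem 1. If supply is commonly known, no policy changes surplus per agent in the limit. If supply is uncertain and the hazard rate is strictly increasing, well-timed disclosure yields a gain proportional to the population, though never the full gain from a lottery.

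Section 2 presents the model, Section 3 the optimal policy, and Section 4 the welfare comparisons. Section 5 concludes. Proofs not given in the text are in the appendix.

### 1.1 Related Literature

**Multi-unit descending auctions.** Holt and Sherman (1982) treat waiting lines as auctions. Bulow and Klemperer (1994) study frenzies when the price can rise again to clear them. Gretschko, Rasch, and Wambach (2014) prove inefficiency when it cannot and every sale is announced. The closest work is Hirsch and Tang (2025), whose game we extend. They sign the welfare effect of a broad class of public policies. They identify an optimal policy when the hazard rate is decreasing, where the aim is to preserve the efficient allocation. We treat the opposite case, where the aim is to move away from it.

Swinkels (1999) and Hartline, Shah, and vonAllmen (2026) prove that large sealed-bid pay-as-bid auctions are efficient. Theorem 2(i) is a counterpart with messages. Pycia and Woodward (2023) and Anderson and Holmberg (2023) ask whether a revenue-maximizing seller should be transparent before sealed bids are made. Here the gain comes entirely from the timing of disclosure.

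**Information design.** Bergemann, Brooks, and Morris (2017) bound first-price auction outcomes with a relaxed program built from upward deviations, and then attain the bound. We follow that plan. In our setting information is dynamic, agents know their values, and the designer does not. Timed alerts appear in Ely (2017) and Basak and Zhou (2025). Koh, Sanguanmoo, and Zhong (2024) develop duality methods for persuading one agent who solves a stopping problem.

Lemma 1 is in the spirit of the index representation of stopping problems in Bank and El Karoui (2004). Kleinberg, Waggoner, and Weyl (2016) use a related amortization in descending auctions. Our passage to the limit uses the idea that few players can be pivotal (Al-Najjar and Smorodinsky 2000). For uniform values, our alarm time is the mirror image of the extremal maximal function in Blackwell and Dubins (1963) and Dubins and Gilat (1978).

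**Money-burning mechanisms.** Hartline and Roughgarden (2008) and Condorelli (2012) find the optimal mechanism when payments are wasted and the designer chooses the allocation rule. Our designer cannot choose it. Our solution still involves ironing in the sense of Myerson (1981), with an additional shadow price for the temptation to arrive early.

## 2. Model

### 2.1 Setup

There are $n\ge2$ risk-neutral agents with unit demand. Their private values are independent draws from $F$ on $[0,\bar v]$. The density $f$ is continuous on $[0,\bar v]$ and positive in the interior. An agent with value $v$ who secures an item by joining at time $t$ before opening gets $v-t$. Any other agent gets $0$.

A state $\xi$, uniform on $(0,1)$ and independent of the values, determines the *shortage* $Z=z(\xi)$. The function $z:(0,1)\to[0,1)$ is nondecreasing, so $Z$ can have any distribution on $[0,1)$. The number of items is
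$$k=\min\{\lceil n(1-Z)\rceil,\;n-1\}.$$
The distributor observes $\xi$ and the agents do not. We write
$$y(s)=F^{-1}(z(s)),\qquad R(l)=\int_l^{\bar v}(1-F(v))\,dv,\qquad m(l)=\frac{R(l)}{1-F(l)}.$$
Thus $y(s)$ is the market-clearing value in state $s$, and $R(l)=\mathbb E(v-l)^+$ is the surplus of an agent who faces price $l$. The mean residual value $m$ is (strictly) decreasing when the hazard rate is (strictly) increasing. Let $z_0=z(0^+)$ and $y_0=y(0^+)$.

### 2.2 Game Procedure

The clock runs down from $\bar v$ to $0$. Each agent holds a standing bid, which is the time at which he will attempt to join if he hears nothing first. On receiving a message he may attempt at once or revise his bid. Messages and attempts may alternate for several rounds at one clock time. A message due at time $t$ precedes the execution of standing bids equal to $t$. At time $0$ all remaining agents attempt together.

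Each agent attempts once, and succeeds if an item remains. Simultaneous attempts are ranked by a uniformly random priority order, drawn in advance and hidden.

### 2.3 Information Policies

**Definition 1.** An *information policy* is a rule, fixed and known in advance, for sending finitely many messages. Their times, contents, and recipients may depend on $\xi$, on the distributor's own randomization, and on the whole history of attempts, including identities.

An agent observes only his value, the clock, his own messages, and a private randomization device. With constant $Z$ and public messages, this is the setting of Hirsch and Tang (2025).

**Definition 2.** A *single alarm* is a policy that publicly announces $\xi$ at a time that depends only on $\xi$, and sends nothing else.

### 2.4 Equilibrium

A *plan* tells an agent when to attempt, as a function of the clock, his past messages, and his randomization device. A strategy assigns a plan to each value. In an *equilibrium*, the plan of every type of every agent is a best response. All rules are measurable, and asymmetric and mixed equilibria are allowed.

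Let $W_n$ be the supremum of expected surplus per agent over all policies and all their equilibria. As is usual in information design, the distributor may therefore select the equilibrium. Our upper bounds apply to all equilibria. The equilibria that we construct are symmetric, pure, and perfect Bayesian.

## 3. Results

### 3.1 Benchmark: No Information

With no messages, the queue is a pay-as-bid auction with uncertain supply. It has a symmetric equilibrium in which the $k$ highest values win (Hirsch and Tang 2025, Proposition 1). By payoff equivalence, surplus per agent is $\mathbb E R(Y)$, where $Y$ is the $k$th highest of $n-1$ values. This converges to
$$V^0=\int_0^1R(y(s))\,ds.$$
Publishing the stock at the outset gives the same allocation, and hence the same surplus.

### 3.2 Single Alarms

Suppose that in state $s$ the alarm sounds at time $\tau(s)$, when agents with values above $\theta(s)$ are already in line. Call $\theta:(0,1)\to(0,\bar v]$ a *cap* if it is nondecreasing and $\theta(s)>y(s)$ for all $s$. Monotonicity reflects the fact that lower states have later alarms, by which time more agents have joined.

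In a large market, an alarm at time $t\le y(s)$ draws everyone with a value in $[t,\theta(s)]$. Each succeeds with probability
$$r(s,t)=\frac{F(\theta(s))-z(s)}{F(\theta(s))-F(t)}.$$

Consider type $\theta(s)$ just before time $\tau(s)$. Waiting a little longer saves $\tau'(s)\,ds$ in the states below $s$, which have probability $s$. With probability $ds$ it exposes him to the rush. He is indifferent when
$$s\,\tau'(s)=\big(\theta(s)-\tau(s)\big)\big(1-r(s,\tau(s))\big),\qquad 0\le\tau\le y.\tag{1}$$
Solutions are understood to be locally absolutely continuous on $(0,1)$. With $r=r(s,\tau(s))$, define
$$V(\theta)=\int_0^1\big[r\,R(\tau(s))+(1-r)\,R(\theta(s))\big]\,ds.\tag{2}$$

**Proposition 1.** *For every cap $\theta$, equation (1) has exactly one solution $\tau$. For each $n$ there is a single alarm with a symmetric pure perfect Bayesian equilibrium such that, as $n\to\infty$, the alarm times converge to $\tau$ almost everywhere and surplus per agent converges to $V(\theta)$.*

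### 3.3 Main Results

We consider three conditions.

- **(A)** The density $f$ is nondecreasing. The distribution of $Z$ is arbitrary.
- **(B)** The density $f$ is strictly log-concave, and $Z$ has a nonincreasing density on its support $[z_0,z_1]\subset(0,1)$.
- **(C)** The density $f$ is strictly log-concave and nonincreasing on $[y_0,\bar v]$, and $Z$ has a log-concave density on its support $[z_0,z_1]\subset(0,1)$.

Condition (B) says that worse shortages are rarer, and includes supply that is uniform on an interval. Condition (C) allows hump-shaped supply, provided the good is scarce enough that the clearing value is never below the modal value. Each condition implies an increasing hazard rate.

To describe the optimum under (B) and (C), define for $\gamma>0$
$$h_\gamma(v)=\gamma f(v)-(1-F(v)),\qquad \Lambda(t,\gamma)=\max_{l\in[t,\bar v]}\frac1{l-t}\int_t^l h_\gamma(v)\,dv,$$
where the average at $l=t$ means $h_\gamma(t)$. Let $\Theta(t,\gamma)$ be the maximizer, which Appendix C shows is unique. Let $a(t,l)=(l-t)/(F(l)-F(t))$, with $a(t,t)=1/f(t)$. Consider the system
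$$
\begin{aligned}
s\,\tau'&=a(\tau,\theta)\,\big(z-F(\tau)\big), &\tau(0^+)&=y_0,\\
s\,\gamma'&=-a(\tau,\theta)\,\big(\lambda-h_\gamma(\tau)\big), &\gamma(1)&=m(\tau(1)),
\end{aligned}\tag{3}
$$
where $\theta=\Theta(\tau,\gamma)$ and $\lambda=\Lambda(\tau,\gamma)$. The first line is (1). In the second, $\gamma(s)$ is the shadow value of an item and $\lambda(s)$ is the shadow cost of tempting agents to arrive early.

**Theorem 1.** *Under any of (A), (B), and (C), there is a cap $\theta^*$ such that*
$$\lim_{n\to\infty}W_n=V(\theta^*).$$
*Hence single alarms are asymptotically optimal among all information policies and all equilibria. Under (A), $\theta^*\equiv\bar v$. Under (B) or (C), $\theta^*=\Theta(\tau,\gamma)$ for a solution of (3).*

We prove the theorem through a series of steps. The first holds for every $n$, $F$, and $Z$. Fix a policy and an equilibrium. Let $T_i$ be the time at which the $k$th of the other agents attempts, in the play where agent $i$ stays away until time $0$. This is when the queue closes for him.

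**Lemma 1.** *There is a random variable $L_i\in[T_i,\bar v]$ such that $(\xi,T_i,L_i)$ is independent of $v_i$ and, almost surely, agent $i$ wins if and only if $v_i>L_i$. His expected payoff is $\mathbb E R(L_i)$. Moreover,*
$$\mathbb E\big[(L_i-t)\,\mathbf 1\{T_i<t\}\big]\le0\qquad\text{for all }t>0.\tag{4}$$

By payoff equivalence, the agent fares as if he faced the price $L_i$. Joining at time $t$ buys the item at price $t$ whenever the queue is still open. Inequality (4) says that this option is never a bargain relative to $L_i$.

**Definition 3.** A triple of random variables $(Z,T,L)$, where $Z$ has the given distribution, is *feasible* if

- (F1) $0\le T\le L\le\bar v$;
- (F2) $\mathbb E[F(L)\mid T,Z]=Z$;
- (F3) $\mathbb E[(L-t)\mathbf 1\{T<t\}]\le0$ for all $t>0$.

Condition (F2) is market clearing: whenever the queue closes, the share of losers equals the shortage.

**Proposition 2.** *Every sequence of policies and equilibria with $n\to\infty$ has a subsequence along which surplus per agent converges to $\mathbb E R(L)$ for some feasible triple.*

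It remains to maximize $\mathbb E R(L)$ over feasible triples. The next lemma shows that the queue cannot stay open past the lowest clearing value. The two after it solve the program.

**Lemma 2.** *Every feasible triple has $T\ge y_0$ almost surely.*

**Lemma 3.** *Under (A), every feasible triple has $\mathbb E R(L)\le V(\bar v)$, the value of the constant cap $\bar v$.*

**Lemma 4.** *Let $f$ be strictly log-concave, and let $z$ extend to a continuous, strictly increasing map from $[0,1]$ into $(0,1)$. Then (3) has a $C^1$ solution on $(0,1]$ with $y_0\le\tau<y<\theta$ and $\theta(1)=\bar v$, such that $\mathbb E R(L)$ is at most the integral in (2) for every feasible triple.*

Lemma 4 places no shape restriction on supply. Conditions (B) and (C) are needed only to make its solution a cap.

**Lemma 5.** *Under (B) or (C), the function $\theta$ of Lemma 4 is nondecreasing.*

*Proof of Theorem 1.* Under (A), let $\theta^*\equiv\bar v$. Under (B) or (C), let $\theta^*$ be the function of Lemma 4. It is a cap by Lemma 5, and the accompanying $\tau$ is the solution of (1) for this cap. By Lemma 3 or Lemma 4, every feasible triple has $\mathbb E R(L)\le V(\theta^*)$.

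Apply Proposition 2 to policies and equilibria whose surplus per agent tends to $\limsup W_n$. This gives $\limsup W_n\le V(\theta^*)$. Proposition 1 gives $\liminf W_n\ge V(\theta^*)$. ∎

The same proof applies whenever the function $\theta$ of Lemma 4 is nondecreasing, even if (B) and (C) fail.

## 4. Welfare

We now compare the best policy with silence and with a free lottery, whose limiting surplus per agent is $V^{\rm lot}=m(0)\,\mathbb E[1-Z]$. The comparison does not use (A), (B), or (C).

**Theorem 2.** *(i) If $Z$ is constant, surplus per agent converges to $V^0$ along every sequence of policies and equilibria.*

*(ii) If $Z$ is not constant and the hazard rate is strictly increasing, then*
$$V^0<\liminf W_n\le\limsup W_n<V^{\rm lot}.$$

*Proof.* (i) In a feasible triple, $L\ge T\ge y_0$ by Lemma 2, and $\mathbb E F(L)=F(y_0)$ by (F2). So $L=y_0$, and Proposition 2 gives the claim.

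(ii) Take the cap $\bar v$. If $\tau=y$ almost everywhere, then (1) makes $\tau$, and hence $Z$, constant. So $\tau<y$ on a set of positive measure. Since $m$ is strictly decreasing,
$$V(\bar v)=\int_0^1(1-z)\,m(\tau)\,ds>\int_0^1(1-z)\,m(y)\,ds=V^0.$$
Proposition 1 gives the first inequality.

By Proposition 2, $\limsup W_n=\mathbb E R(L)$ for a feasible triple. We have $R(L)\le m(0)(1-F(L))$, so $\mathbb E R(L)\le V^{\rm lot}$, with equality only if $L\in\{0,\bar v\}$ almost surely. In that case $\Pr(L=0\mid T,Z)=1-Z>0$, so $T=0$ by (F1). Then (F3) gives $L=0$ and (F2) gives $Z=0$, a contradiction. ∎

For uniform values the optimum has a closed form.

**Corollary 1.** *Let values be uniform on $[0,1]$. For any distribution of $Z$, the optimal alarm time and the gain from information are*
$$\tau(s)=\frac1s\int_0^sz(u)\,du,\qquad \lim W_n-V^0=\frac12\int_0^1(1-z)(z-\tau)\,ds.$$

*Proof.* Condition (A) holds, equation (1) reads $s\tau'=z-\tau$, and $m(l)=(1-l)/2$. ∎

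The rule is to sound the alarm at the average clearing value over all days on which supply is more plentiful than today. If $\Pr(Z\le x)=x^\alpha$ on $[0,1]$, then $\tau=\alpha z/(1+\alpha)$. Since $V^{\rm lot}-V^0=\frac12\mathbb E[(1-Z)Z]$, information closes exactly the fraction $1/(1+\alpha)$ of the gap between the queue and the lottery. The clinic of the introduction has $\alpha=1$. As $\alpha\to0$, serious shortages become rare and the fraction tends to one.

## 5. Conclusion

In the large queues covered by Theorem 1, a distributor needs neither private messages nor a view of the line. One public announcement of her stock, suitably delayed, achieves all that information can.

Three questions remain open. First, our optimality statements concern surplus per agent in the limit, so they do not identify the exact optimum in a small queue with known supply. Second, when the function $\theta$ of Lemma 4 is not monotone, our upper bound still holds, but we do not claim that it is attained. Third, we assume that attempts are free. With entry costs, the fear of a wasted trip also deters early arrival, and the distributor may be able to exploit it.

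## Appendix A. The Upper Bound

### Proof of Lemma 1

Fix the strategies of the other agents. All random variables in Steps 1 to 3, other than $v_i$ itself, are functions of $\xi$, the other agents' values, the priority order, and the randomization devices. They are therefore jointly independent of $v_i$.

For a plan $\sigma$ of agent $i$, let $X(\sigma)$ indicate success and let $C(\sigma)$ be the time he waits, which is zero on failure. Put $U(v,\sigma)=\mathbb E[vX(\sigma)-C(\sigma)]$. Let $\sigma_v$ be the equilibrium plan of type $v$, let $X_v=X(\sigma_v)$, and let $c_t$ be the plan that attempts at time $t$ regardless of messages.

Until $i$ attempts, play coincides with the play in which he stays away. So for any two plans there is a plan $\sigma\wedge\sigma'$ that attempts at the earlier of their two moments, and a plan $\sigma\vee\sigma'$ that attempts at the later. Attempting earlier cannot turn success into failure. Hence $X(\sigma\wedge\sigma')$ is the larger of $X(\sigma)$ and $X(\sigma')$, and $X(\sigma\vee\sigma')$ is the smaller. The new pair of plans has the same two outcomes as the old pair, so
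$$U(v,\sigma\wedge\sigma')+U(v,\sigma\vee\sigma')=U(v,\sigma)+U(v,\sigma').\tag{5}$$

*Step 1: the critical value.* Let $\sigma$ be optimal for $v$, and let $\sigma'$ be optimal for $v'<v$. Then
$$\big[U(v,\sigma\wedge\sigma')-U(v,\sigma)\big]+\big[U(v',\sigma\vee\sigma')-U(v',\sigma')\big]=(v-v')\,\mathbb E\big(X(\sigma')-X(\sigma)\big)^+.$$
Both brackets are nonpositive and the right side is nonnegative, so all three vanish. Thus $X(\sigma')\le X(\sigma)$ almost surely, and $\sigma\vee\sigma'$ is optimal for $v'$.

Let $L_i$ be the infimum of the rational $v\in[0,\bar v]$ with $X_v=1$, or $\bar v$ if there is none. For each $v$, almost surely $X_v=1$ if $v>L_i$ and $X_v=0$ if $v<L_i$. Since $F$ is atomless, $i$ wins if and only if $v_i>L_i$, almost surely.

Type $0$ has payoff $0$. By the envelope theorem, type $v$ has payoff $\int_0^v\mathbb E X_w\,dw=\mathbb E(v-L_i)^+$. Averaging over $v$ gives $\mathbb E R(L_i)$.

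*Step 2: $T_i\le L_i$.* Almost surely, type $v$ does not succeed at a time greater than $v$. Otherwise $\sigma_v\vee c_v$ would be strictly better than $\sigma_v$. Success requires attempting at a time at least $T_i$. So $X_v=1$ implies $T_i\le v$, and therefore $T_i\le L_i$.

*Step 3: inequality (4).* For $t\ge\bar v$ there is nothing to prove. Fix $t\in(0,\bar v)$ and an integer $M$. Put $\varepsilon=\bar v/M$ and $w_j=j\varepsilon$ for $0\le j\le M$. Define
$$\tilde\sigma_j=\sigma_{w_j}\vee\dots\vee\sigma_{w_M},\qquad \pi_j=\tilde\sigma_j\vee c_t,\qquad \pi_{M+1}=c_t.$$
By Step 1 and downward induction, $\tilde\sigma_j$ is optimal for $w_j$ and $X(\tilde\sigma_j)=X_{w_j}$ almost surely. Since $\tilde\sigma_j\vee\pi_{j+1}=\pi_j$, equation (5) gives
$$U(w_j,\pi_j)-U(w_j,\pi_{j+1})=U(w_j,\tilde\sigma_j)-U(w_j,\tilde\sigma_j\wedge\pi_{j+1})\ge0.$$
That is, $\mathbb E[C(\pi_{j+1})-C(\pi_j)]\ge w_j\,\mathbb E[X(\pi_{j+1})-X(\pi_j)]$. Summing over $j$ and using $C(\pi_0)\ge0$,
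$$t\,\mathbb E X(c_t)=\mathbb E\, C(c_t)\ge\mathbb E\sum_{j=0}^Mw_j\big(X(\pi_{j+1})-X(\pi_j)\big).$$

For $j\le M$ we have $X(\pi_j)=X(c_t)X_{w_j}$. So the sum is zero if $X(c_t)=0$. If $X(c_t)=1$, the sum is the largest $w_j$ with $X_{w_j}=0$, or zero if there is none, and this is at least $L_i-\varepsilon$. Letting $M\to\infty$ gives $\mathbb E[(L_i-t)X(c_t)]\le0$.

If $t$ is not an atom of $T_i$, then $X(c_t)=\mathbf 1\{T_i<t\}$ almost surely, which proves (4). The left side of (4) is left-continuous in $t$, so (4) holds for all $t>0$. ∎

### Proof of Proposition 2

Let $I$ be an independent, uniformly chosen agent, and put $Z_n=1-k/n$. Then $|Z_n-Z|\le1/n$. Along a subsequence, the bounded triples $(Z_n,T_I,L_I)$ converge in distribution to some $(Z,T,L)$. By Lemma 1, surplus per agent converges to $\mathbb E R(L)$ and (F1) holds. Inequality (4) passes to the limit when $t$ is not an atom of $T$, and left-continuity gives (F3).

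For (F2), fix a continuous function $\varphi$ on $[0,\bar v]\times[0,1]$. Let $T^\circ$ be the time of the $k$th attempt in actual play. If $i$ loses, then $k$ others attempted no later than the round in which he did, and his attempt could not have affected them. Hence $T_i=T^\circ$ for every loser. There are exactly $nZ_n$ losers, so
$$\mathbb E[\varphi(T_I,Z_n)F(L_I)]=\mathbb E\big[\varphi(T_I,Z_n)\mathbf 1\{I\text{ loses}\}\big]=\mathbb E[Z_n\varphi(T^\circ,Z_n)].\tag{6}$$

For a winner, $T_i$ may differ greatly from $T^\circ$, because the policy can react to his arrival. We show that this does not matter on average. Fix $\varepsilon\in(0,\bar v)$. If $v_i\le\varepsilon$, then almost surely $i$ either loses or wins at a time at most $\varepsilon$. In both cases $\max\{T_i,\varepsilon\}=\max\{T^\circ,\varepsilon\}$.

Put $\psi=Z_n\varphi(\max\{T^\circ,\varepsilon\},Z_n)$, and let $\hat F_n$ be the empirical distribution function of the values. Since $v_i$ is independent of $(T_i,Z_n)$,
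$$F(\varepsilon)\,\mathbb E\big[Z_n\varphi(\max\{T_I,\varepsilon\},Z_n)\big]=\mathbb E\big[\psi\,\hat F_n(\varepsilon)\big]=F(\varepsilon)\,\mathbb E\psi+O(n^{-1/2}).$$
The last step uses $\mathbb E|\hat F_n(\varepsilon)-F(\varepsilon)|\le n^{-1/2}$.

Divide by $F(\varepsilon)$, let $n\to\infty$, and then let $\varepsilon\to0$. By uniform continuity of $\varphi$, we obtain $\mathbb E[Z_n\varphi(T^\circ,Z_n)]-\mathbb E[Z_n\varphi(T_I,Z_n)]\to0$. With (6), this gives $\mathbb E[\varphi(T,Z)(F(L)-Z)]=0$ for every continuous $\varphi$, which is (F2). ∎

### Proof of Lemma 2

Let $t_0$ be the least point of the support of $T$, and condition on $T<t$ for some $t>t_0$. Then $L\ge t_0$ by (F1), and the mean of $L$ is at most $t$ by (F3). So the conditional mean of $F(L)$ tends to $F(t_0)$ as $t\downarrow t_0$. By (F2) that mean is at least $z_0$. Hence $t_0\ge y_0$. ∎

## Appendix B. Equilibrium under a Single Alarm

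Fix a cap $\theta$. For $0\le t\le y(s)$, let $D(s,t)=(\theta(s)-t)(1-r(s,t))$. Both factors are nonnegative and decreasing in $t$, and
$$D(s,t)\ge(y(s)-t)(z(s)-F(t)).$$

**Lemma 6.** *Let $\tau$ solve (1). Let $\omega\ge0$ be locally absolutely continuous on $(0,1)$, with $s\omega'\ge D(s,\omega)$ almost everywhere on $\{\omega<\tau\}$. Then $\omega\ge\tau$. In particular, (1) has at most one solution.*

*Proof.* Suppose $\tau(s_1)-\omega(s_1)=\varepsilon>0$. On $\{\omega<\tau\}$ we have $s(\tau-\omega)'\le D(s,\tau)-D(s,\omega)\le0$. So $\tau-\omega\ge\varepsilon$ on all of $(0,s_1]$. There
$$s\omega'\ge\varepsilon\min_{0\le v\le\bar v-\varepsilon}\big(F(v+\varepsilon)-F(v)\big)>0.$$
Integrating gives $\omega(s)\to-\infty$ as $s\downarrow0$, a contradiction. ∎

### Proof of Proposition 1

Fix $n$ and an agent. Let $Y$ be the $k$th highest value among his rivals. For given $k$, let $G_k$ be its distribution function, and put
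$$H_k(v)=\int_0^vG_k,\qquad \beta_k(v)=v-\frac{H_k(v)}{G_k(v)}=\mathbb E[Y\mid Y<v],\qquad \beta_k(0)=0.$$
With $o=(1-F)/F$, we have $G_k=F^{n-1}\sum_{j<k}\binom{n-1}{j}o^j$. For $k'\ge k$, the ratio $G_{k'}/G_k$ is therefore nondecreasing in $o$. Hence
$$G_{k'}/G_k\text{ is nonincreasing in }v,\quad\text{and so}\quad\beta_{k'}\le\beta_k.\tag{7}$$

*Step 1: one rush.* Fix $k$, a number $\bar\theta\in(0,\bar v]$, and $w\in[0,\bar\theta]$. Serve agents in order of value, except that those in the *pool* $[w,\bar\theta]$ are ranked among themselves by priority. Let $A$ be the event that our agent would win as a member of the pool, and put $x(w)=\Pr(A)$. His critical value is
$$L=\min\{Y,w\}\ \text{ on }A,\qquad L=\max\{Y,\bar\theta\}\ \text{ off }A.$$
Up to null sets, $\{Y<w\}\subset A\subset\{Y<\bar\theta\}$. The function $x$ is positive, continuous, and nondecreasing. Define
$$p(w)=\mathbb E[L\mid A]=w-\frac{H_k(w)}{x(w)}.$$
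For $w<w'$,
$$p(w')-p(w)\ge w'-w-\frac{H_k(w')-H_k(w)}{x(w')}>0,$$
because $G_k<x(w')$ on $[w,w')$. So $p$ is an increasing homeomorphism from $[0,\bar\theta]$ onto $[0,\beta_k(\bar\theta)]$. Each alarm time in this range determines a pool.

*Step 2: the alarm time.* Let $\theta_n=\min\{\bar v,\lceil n\theta\rceil/n\}$. Choose $0=s_1<\dots<s_{J+1}=1$ such that $(k,\theta_n)$ is a constant $(k_j,\theta_j)$ on each interval $(s_j,s_{j+1})$. Assign each breakpoint to the interval on its right, and put $\theta_{J+1}=\bar v$. The $k_j$ are nonincreasing and the $\theta_j$ are nondecreasing.

We construct a nondecreasing function $\tau_n$, continuous on each interval, with $\tau_n\le\beta_{k_j}(\theta_j)$ on the $j$th. In state $s$ the pool is $[w_n(s),\theta_n(s)]$, where $w_n(s)=p^{-1}(\tau_n(s))$, and this defines $L$. The construction will ensure that
$$\tau_n(s)=\mathbb E[L\mid\xi<s,\ Y<\theta_n(s)].\tag{8}$$

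On the first interval let $\tau_n=\beta_{k_1}(\theta_1)$. Then $L=Y$ and (8) holds.

Suppose $\tau_n$ has been defined below $s_j$, where $2\le j\le J+1$. For $v\in[\theta_{j-1},\theta_j]$, put
$$\hat G(v)=\Pr(\xi<s_j,\ Y<v),\qquad b_j(v)=\mathbb E[L\mid\xi<s_j,\ Y<v].$$
In these states $L=Y$ whenever $Y>\theta_{j-1}$. So $b_j$ is continuous and strictly increasing, it starts at $\tau_n(s_j^-)$, and $(v-b_j(v))\hat G(v)$ has derivative $\hat G(v)$.

For $j\le J$, write $k=k_j$ and $\underline\theta=\theta_{j-1}$. By (7), $\hat G/G_k$ is nonincreasing and $b_j(\underline\theta)\le\beta_k(\underline\theta)$. Therefore
$$
\begin{aligned}
(v-b_j(v))\hat G(v)&=(\underline\theta-b_j(\underline\theta))\hat G(\underline\theta)+\int_{\underline\theta}^v\hat G\\
&\ge\frac{\hat G(v)}{G_k(v)}\Big[(\underline\theta-\beta_k(\underline\theta))G_k(\underline\theta)+\int_{\underline\theta}^vG_k\Big]=(v-\beta_k(v))\hat G(v).
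\end{aligned}
$$
In particular $b_j(\theta_j)\le\beta_k(\theta_j)$.

Set $\tau_n(s_j)=b_j(\theta_j)$. With $\mu(s)=\Pr(\xi<s,\ Y<\theta_j)>0$, continue $\tau_n$ across the interval by
$$\mu\,\tau_n'=(\theta_j-\tau_n)\big(G_k(\theta_j)-x(p^{-1}(\tau_n))\big).$$
The right side is continuous and nonnegative, and vanishes at $\tau_n=\beta_k(\theta_j)$. Extend it by zero beyond that point. Peano's theorem gives a nondecreasing solution, which never exceeds $\beta_k(\theta_j)$. Since $\mu'=G_k(\theta_j)$,
$$(\mu\tau_n)'=\tau_nx+\theta_j\big(G_k(\theta_j)-x\big)=\mathbb E\big[L\,\mathbf 1\{Y<\theta_j\}\mid\xi=s\big].$$
Integrating gives (8).

*Step 3: incentives.* The policy announces $\xi$ at time $\tau_n(\xi)$. The strategy is as follows.

- Before the alarm, type $v\in(\theta_{j-1},\theta_j]$ bids $b_j(v)$, and types $v\le\theta_1$ bid $0$.
- After an alarm in state $s$, a remaining agent attempts at once if $v\ge w_n(s)$. Otherwise he bids $\beta_k(v)$.

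These bids are feasible because $\beta_k(w)\le p(w)$. When the alarm sounds in state $s$, exactly the types above $\theta_n(s)$ have attempted. So agents are served in the order of Step 1.

Consider first the choices after the alarm in state $s$. Attempting at once wins on $A$ at price $\mathbb E[L\mid A]$. Bidding $\beta_k(\hat v)$ with $\hat v\le w_n(s)$ wins on $\{Y<\hat v\}$ at price $\mathbb E[L\mid Y<\hat v]$. Other bids raise the price without raising the chance of success.

Each of these choices therefore yields $\mathbb E[(v-L)\mathbf 1_E\mid\xi=s]$ for some event $E$, which is at most $\mathbb E[(v-L)^+\mid\xi=s]$. For $v\le\theta_n(s)$ the prescribed choice attains this bound. A higher type who is still out after a deviation also does best to attempt at once, since that choice is optimal for $\theta_n(s)$ and has the highest chance of success.

Now consider an initial bid $t$. It is executed exactly when $\tau_n(\xi)<t$. Suppose this has positive probability. Up to null sets, the event has the form $\{\xi<s\}$, and the rivals who bid above $t$ are those above some cutoff $\hat v$. The bid then wins on $E=\{\xi<s,\ Y<\hat v\}$. There are three cases.

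- If $\tau_n(s_j)<t\le\tau_n(s_{j+1}^-)$, then $\hat v=\theta_j$, and $t=\mathbb E[L\mid E]$ by (8).
- If $b_j(\theta_{j-1})<t\le b_j(\theta_j)$, then $s=s_j$, and $t=b_j(\hat v)=\mathbb E[L\mid E]$.
- If $t>b_{J+1}(\bar v)$, then $E$ is certain, and $t>\mathbb E L$.

So the payoff collected on $\{\xi<s\}$ is at most $\mathbb E[(v-L)^+\mathbf 1\{\xi<s\}]$. Adding the payoff after the alarm, no plan yields more than $\mathbb E(v-L)^+$.

The prescribed plan attains this amount. For $v\le\theta_1$ this follows from the analysis after the alarm. For $v\in(\theta_{j-1},\theta_j]$, that analysis covers the states above $s_j$, and in the states below $s_j$ we have $\{Y<v\}=\{L<v\}$. Thus the strategies form a perfect Bayesian equilibrium, with surplus per agent $\mathbb E R(L)$.

*Step 4: the limit.* By Helly's theorem, every subsequence has a further subsequence along which $\tau_n$ converges pointwise, to $\tilde\tau$ say. Fix a state $s$ outside the countable set of all breakpoints. In this state $Y\to y(s)$ in probability, and $\theta_n(s)\to\theta(s)>y(s)$.

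Suppose $w_n(s)\to w$ along a further subsequence, and put $t=\min\{w,y(s)\}$. The law of large numbers gives $x\to r(s,t)>0$. On $A$ the critical value tends to $t$ in probability, and off $A$ it tends to $\theta(s)$. Since $\tau_n(s)=\mathbb E[L\mid A]$, we get $t=\tilde\tau(s)$.

Hence $\tilde\tau(s)\le y(s)$, and the law of $L$ in state $s$ converges to the law with mass $r=r(s,\tilde\tau(s))$ at $\tilde\tau(s)$ and mass $1-r$ at $\theta(s)$.

In every state below $s$, the probability that $Y<\theta_n(s)$ tends to one. So (8) and dominated convergence give
$$s\,\tilde\tau(s)=\int_0^s\big[r\tilde\tau+(1-r)\theta\big]\,du.$$
Since $\tilde\tau$ is monotone, this identity extends to all $s$. Differentiating gives (1). A solution therefore exists, and by Lemma 6 it is unique, so the whole sequence converges. Dominated convergence gives $\mathbb E R(L)\to V(\theta)$. ∎

## Appendix C. Solving the Program

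### Proof of Lemma 3

Write $a(t)=a(t,\bar v)=(\bar v-t)/(1-F(t))$. Under (A), both $a$ and $m$ are nonincreasing on $[0,\bar v)$, and $a\le a(0)=\bar v$.

In a feasible triple, $F(T)\le Z<1$, so $T<\bar v$. Since $L\ge T$,
$$R(L)\le m(T)(1-F(L)),\qquad \bar v-L\le a(T)(1-F(L)).$$
By (F2) and (F3),
$$\mathbb E R(L)\le\mathbb E[(1-Z)m(T)],\qquad(\bar v-t)\Pr(T<t)\le\mathbb E\big[(1-Z)a(T)\mathbf 1\{T<t\}\big].\tag{9}$$
Taking limits from the right, the second inequality also holds with $T\le t$ in place of $T<t$.

Let $q$ be the quantile function of $T$. For nonincreasing $g\ge0$, the Hardy–Littlewood rearrangement inequality gives
$$\mathbb E[(1-Z)g(T)]\le\int_0^1(1-z)\,g(q)\,ds.$$
Put $\Phi(s)=\int_0^s(1-z)\,a(q)\,du$, a concave function. The second part of (9) yields $(\bar v-t)s\le\Phi(s)$ at $s=\Pr(T<t)$ and at $s=\Pr(T\le t)$. By concavity it holds in between. Hence $(\bar v-q(s))s\le\Phi(s)$ for all $s\in(0,1)$.

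Define $\omega(s)=\bar v-\Phi(s)/s$. Then $0\le\omega\le q$, and almost everywhere
$$s\omega'=\bar v-\omega-(1-z)a(q)\ge\bar v-\omega-(1-z)a(\omega).$$
Where $\omega\le y$, the last expression is $D(s,\omega)$ for the cap $\bar v$. Lemma 6 gives $q\ge\omega\ge\tau$. The first part of (9) now yields
$$\mathbb E R(L)\le\int_0^1(1-z)\,m(q)\,ds\le\int_0^1(1-z)\,m(\tau)\,ds=V(\bar v).\qquad∎$$

### Proof of Lemma 4

Let $y_1=y(1)$, so that $0<y_0<y_1<\bar v$. Throughout, $t\in[y_0,y_1]$ and $\gamma>0$.

*Step 1: the maximizer.* Almost everywhere, $h_\gamma'=f\cdot(\gamma(\log f)'+1)$, and $(\log f)'$ is strictly decreasing. So $h_\gamma$ strictly increases and then strictly decreases, where either part may be empty.

Suppose $l_1<l_2$ both attain $\Lambda=\Lambda(t,\gamma)$. Then $h_\gamma(l_1)=\Lambda$, and $h_\gamma$ has average $\Lambda$ on $[l_1,l_2]$. So it exceeds $\Lambda$ somewhere to the right of $l_1$. If $l_1>t$, it also exceeds $\Lambda$ somewhere to the left of $l_1$, which contradicts its shape. If $l_1=t$, it exceeds $\Lambda$ just to the right of $t$, which contradicts maximality. Hence $\Theta$ is unique, and $\Theta$ and $\Lambda$ are continuous by the maximum theorem.

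When $\Theta>t$, uniqueness and the first-order condition give three facts.

- (a) $h_\gamma(t)<\Lambda$, and so $h_\gamma(l_0)>\Lambda$ for some $l_0\in(t,\Theta)$.
- (b) $h_\gamma(\Theta)\ge\Lambda$, with equality if $\Theta<\bar v$.
- (c) $h_\gamma(l)<\Lambda$ for $l>\Theta$.

By the envelope theorem, $\Lambda$ is $C^1$ near such points, with
$$\partial_t\Lambda=\frac{\Lambda-h_\gamma(t)}{\Theta-t},\qquad\partial_\gamma\Lambda=\frac{F(\Theta)-F(t)}{\Theta-t}.\tag{10}$$

Finally, if $\gamma=m(t)$, then $\int_t^lh_\gamma=R(l)-m(t)(1-F(l))\le0$, with equality at $l=\bar v$. In this case $\Lambda=0$ and $\Theta=\bar v$.

*Step 2: existence.* For $\delta\in[0,1]$, let $(3_\delta)$ be system (3) with the factor $s$ replaced by $s+\delta$. Write $a=a(\tau,\theta)$ and $B=\lambda-h_\gamma(\tau)\ge0$. The function $a$ is continuous, positive, and bounded, and $aB\le c(1+\gamma)$ for a constant $c$.

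Fix $\delta>0$ and define $\Gamma$ by $1+\Gamma(s)=(1+\bar v)\big(\frac{1+\delta}{s+\delta}\big)^c$. Consider the continuous pairs $(\tau,\gamma)$ on $[0,1]$ with $y_0\le\tau\le y_1$ and $m(y_1)\le\gamma\le\Gamma$. They form a closed convex set. Map each pair to
$$\hat\tau(s)=\min\Big\{y_1,\ y_0+\int_0^s\frac{a\,(z-F(\tau))^+}{u+\delta}\,du\Big\},\qquad\hat\gamma(s)=m(\tau(1))+\int_s^1\frac{aB}{u+\delta}\,du.$$
This map is continuous, preserves the set, and has a uniformly Lipschitz image. By Schauder's theorem it has a fixed point.

At a fixed point, $\tau(0)=y(0)$, and $\tau$ is constant on any interval where $\tau>y$. Since $y$ is increasing, $\tau\le y$ everywhere. So neither truncation is active, and the pair solves $(3_\delta)$.

These solutions and their derivatives are bounded on each $[\varepsilon,1]$, uniformly in $\delta$. By the Arzelà–Ascoli theorem, a sequence of them with $\delta\to0$ converges locally uniformly on $(0,1]$. The limit solves (3) and satisfies $y_0\le\tau\le y$.

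*Step 3: properties for every $\delta\ge0$.* Put $\Delta=z-F(\tau)\ge0$. Suppose $\Delta(s_1)=0$ for some $s_1>0$. For $s\in[s_1/2,s_1]$ and a constant $c'$,
$$\Delta(s)\le z(s)-z(s_1)+c'\int_s^{s_1}\Delta.$$
Gronwall's inequality gives $\Delta=0$ on this interval, and then $z(s)\ge z(s_1)$, a contradiction. So $\tau<y$ and $\tau'>0$ on $(0,1]$.

The two differential equations imply
$$B\tau'=-\gamma'\Delta.\tag{11}$$
Wherever $s>0$ and $\theta>\tau$, fact (a) gives $\gamma'<0$. Put $N(s,l)=h_{\gamma(s)}(l)-\lambda(s)$ and $\rho=(F(\theta)-z)/(\theta-\tau)$. At such points, (10) and (11) give
$$\lambda'=\rho\,\gamma',\qquad\partial_sN(s,l)=\gamma'(s)\big(f(l)-\rho(s)\big).\tag{12}$$

By Step 1, $\theta(1)=\bar v>y(1)$ and $\lambda(1)=0$. Suppose $\theta\le y$ somewhere in $(0,1)$. Let $s_*$ be the last such point, and put $l=\theta(s_*)=y(s_*)>\tau(s_*)$. Then $\rho(s_*)=0$, so $N(s_*,l)=0$ by (b) and $\partial_sN(s_*,l)<0$ by (12).

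Take $l_0<l$ from (a). For $s$ slightly above $s_*$ we have $N(s,l)<0<N(s,l_0)$. By (b) and the shape of $h_\gamma$, this forces $\theta(s)<l<y(s)$, contrary to the choice of $s_*$.

So $\theta>y$ on $(0,1]$. It follows that $\rho>0$, and that $\lambda$ decreases to $\lambda(1)=0$.

*Step 4: the bound.* Use the solution for some $\delta>0$, and let $(Z,T,L)$ be feasible. By Lemma 2 we may define $\eta=\tau^{-1}(\min\{T,\tau(1)\})\in[0,1]$. Since $L\ge\tau(\eta)$, the definition of $\Lambda$ gives
$$R(L)+\gamma(\eta)F(L)\le R(\tau(\eta))+\gamma(\eta)F(\tau(\eta))+\lambda(\eta)\big(L-\tau(\eta)\big).\tag{13}$$

For $u\in(0,1]$, the events $\{T<\tau(u)\}$ and $\{\eta<u\}$ coincide. Integrate (F3) at $t=\tau(u)$ against the finite positive measure $-d\lambda(u)$. After an integration by parts,
$$\mathbb E\big[\lambda(\eta)(L-\tau(\eta))\big]\le\mathbb E\int_\eta^1\lambda\,d\tau.$$
By (F2), $\mathbb E[\gamma(\eta)F(L)]=\mathbb E[\gamma(\eta)Z]$. Taking expectations in (13) therefore gives $\mathbb E R(L)\le\mathbb E\,\Psi(\eta,z^{-1}(Z))$, where
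$$\Psi(u,s)=R(\tau(u))+\gamma(u)\big(F(\tau(u))-z(s)\big)+\int_u^1\lambda\,d\tau.$$
By (11),
$$\partial_u\Psi(u,s)=-B\tau'+\gamma'\big(F(\tau)-z(s)\big)=\gamma'(u)\big(z(u)-z(s)\big).$$
Since $\gamma'\le0$, the function $\Psi(\cdot,s)$ is largest at $u=s$. The variable $z^{-1}(Z)$ is uniform, so
$$\mathbb E R(L)\le\int_0^1\Psi(s,s)\,ds=\int_0^1\big[R(\tau)-\gamma\Delta+s\lambda\tau'\big]\,ds.$$

The definition of $\Theta$ gives $R(\theta)-R(\tau)=\lambda(\theta-\tau)-\gamma(F(\theta)-F(\tau))$. Multiply by $1-r=\Delta/(F(\theta)-F(\tau))$ and use $(3_\delta)$ to get
$$rR(\tau)+(1-r)R(\theta)=R(\tau)-\gamma\Delta+(s+\delta)\lambda\tau'.$$
Since $\lambda\tau'\ge0$, we conclude that $\mathbb E R(L)$ is at most the integral in (2) for the solution of $(3_\delta)$.

Let $\delta\to0$ along the sequence of Step 2. The integrands are bounded, and they converge pointwise because $\Theta$ is continuous and the limit has $\theta>\tau$. This proves the bound. ∎

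### Proof of Lemma 5

We keep the notation above, with $\delta=0$. We first show that
$$\Delta(s)\le s\,z'(s)\quad\text{for almost every }s.\tag{14}$$

Under (B), $z$ is convex. Since $\tau\ge y_0$, we have $\Delta(s)\le z(s)-z(0)\le sz'(s)$.

Under (C), the distribution function of $Z$ is log-concave because its density is (Bagnoli and Bergstrom 2005). So $z$ is $C^1$ on $(0,1)$ and $sz'(s)$ is nondecreasing. Also $af(\tau)\ge1$, because $f$ is nonincreasing on $[\tau,\theta]$. Hence $\Delta'=z'-f(\tau)a\Delta/s\le z'-\Delta/s$, that is, $(s\Delta)'\le sz'$. Integrating from $0$ gives $s\Delta(s)\le s^2z'(s)$. This proves (14) in both cases.

Now suppose $\theta(s_1)>\theta(s_2)$ for some $0<s_1<s_2$, and choose $l$ strictly between these two values. Since $\theta$ is continuous and $\theta(1)=\bar v>l$, there are points $0<s_-<s_+<1$ with $\theta(s_\pm)=l$ and $\theta<l$ between them.

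By (b) and (c), $N(\cdot,l)$ vanishes at $s_\pm$ and is negative between them. So its derivative is nonpositive at $s_-$ and nonnegative at $s_+$. By (12), $\rho(s_-)\le f(l)\le\rho(s_+)$. Equivalently, the function
$$e(s)=F(l)-z(s)-f(l)\big(l-\tau(s)\big)$$
satisfies $e(s_-)\le0\le e(s_+)$.

Between $s_-$ and $s_+$ we have $\theta<l$, so
$$\gamma f(l)-(1-F(l))<\lambda=\frac\gamma a-\frac1{\theta-\tau}\int_\tau^\theta(1-F)\le\frac\gamma a-(1-F(l)).$$
Thus $af(l)<1$. By (14), $f(l)\tau'=f(l)a\Delta/s<z'$ almost everywhere on this interval. Hence $e(s_+)<e(s_-)$, a contradiction. ∎
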